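\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\G}{\widetilde G}
\newcommand{\tA}{\widetilde A}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title[Symplectic fillings and monodromy]{Symplectic fillings of torus bundles and the positivity of Hamiltonian monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical theorems on Hamiltonian monodromy assume that the singular points are of focus-focus type or that the system has a circle action. For two degrees of freedom we remove both assumptions. The monodromy along the boundary of a disk has a natural lift to the universal cover of $\SL(2,\R)$. We prove that, whatever the singularities over the disk are, this lift either makes at least one full turn or is a product of focus-focus monodromies, and that all such elements occur. We need one homological hypothesis, which holds in every simply connected phase space and for every natural system on a closed surface. If there is no full turn and the singular points are isolated, then the number of focus-focus factors is the sum of their indices. We also show that fractional monodromy is positive when a circle action exists only near an arc containing the singular crossings. The proofs compare the Seiberg--Witten constraints of two symplectic forms that give a Liouville torus opposite orientations.
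\end{abstract}

\maketitle

\section{Introduction}

An \textit{integrable Hamiltonian system} with two degrees of freedom consists of a connected symplectic $4$-manifold $(M,\omega)$ and a smooth map
$$F=(F_1,F_2)\colon M\to\R^2,\qquad \{F_1,F_2\}=0,$$
whose components are independent almost everywhere. We always assume that $F$ is proper. By the Arnol'd--Liouville theorem, a connected regular fiber is a torus and has a neighborhood with action-angle coordinates. When the actions are continued along a loop $\gamma$ of regular values, they return transformed by a matrix $A\in\SL(2,\Z)$. This is the \textit{monodromy} of Duistermaat \cite{Du}. Nekhoroshev, Sadovski\'{i} and Zhilinski\'{i} \cite{NSZ} found that certain loops that cross critical values still define a rational matrix, the \textit{fractional monodromy}; see also \cite{EB}.

Suppose that $\gamma$ bounds a disk $U$. A central problem of the theory is to relate the monodromy to the singularities of $F$ over $U$. It has been solved in the following two situations.

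\begin{theorem}\label{known}
\textup{(a) (\cite{LU,Mat,Zu97,CV})} If the only critical points over $U$ are $k$ focus-focus points on one fiber, then the monodromy is
$\left(\begin{smallmatrix}1&k\\0&1\end{smallmatrix}\right)$ in a suitable oriented basis.

\textup{(b) (\cite{ME})} Suppose that $F$ is invariant under an effective circle action whose fixed points over $U$ are isolated, lie over its interior, and have weights $m_i{:}(-n_i)$. Suppose that $F^{-1}(\gamma)$ is a connected manifold containing a regular connected fiber. Then the fractional monodromy is
$\left(\begin{smallmatrix}1&e\\0&1\end{smallmatrix}\right)$, where $e=\sum 1/(m_in_i)$.
\end{theorem}

Part (a) is the \textit{geometric monodromy theorem}. Cushman and V\~u Ng\d{o}c \cite{CV} pointed out that the sign of $k$ has an invariant meaning and is always the same. Part (b) is due to Martynchuk and Efstathiou; see also \cite{EM,MBE}. It allows degenerate singularities, but it needs the symmetry. This leaves a basic question: \textit{which monodromy can arbitrary singularities produce, and does it have a sign?}

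The matrix $A$ is too coarse to answer this, since several focus-focus points together can produce any matrix \cite{CZ}. However, $A$ has a natural lift $\tA$, which records how far the period lattice turns along $\gamma$; see Subsection~\ref{lift}. The lift has a rotation number, which we measure in full turns. We call $\gamma$ \textit{essential} if a Liouville torus over $\gamma$ is non-zero in $H_2(F^{-1}(U);\R)$. This is automatic when $H^1(M;\R)=0$, and for natural systems on closed surfaces. For essential curves we prove the following, with no assumption on $F$ over the interior of $U$.

(i) Either $\tA$ makes at least one full turn, or it is a product of monodromies of focus-focus points. Every element of these two kinds occurs. In particular, monodromy always has the focus-focus sign.

(ii) If there is no full turn, then the number of factors is at most the Euler characteristic of $F^{-1}(U)$. If, moreover, the singular points are isolated, then it equals the sum of their Poincar\'e--Hopf indices, however degenerate they are.

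(iii) Fractional monodromy has the same sign, provided that the singular fibers crossed by $\gamma$ are of resonant type and lie over an arc that carries a local circle action. For a single crossing of a non-degenerate curled torus this requires no symmetry at all.

These are results about compact symplectic manifolds bounded by the hypersurface $F^{-1}(\gamma)$. If the curve traced by the actions is star-shaped, then this hypersurface is of contact type. In that case much of (i) can be extracted from known results on strong fillings of contact torus bundles \cite{El96,Gay,GL,DL}. In general the curve of actions is an arbitrary immersed curve, and these results do not apply. One can perturb $\omega$ so that the Liouville tori become symplectic \cite{Go} and then close the manifold up \cite{El04}. A single perturbation, however, forgets the number of turns; cf.\ \cite{DG}. We recover this number by making \textit{two} perturbations, of opposite signs, and comparing their Chern classes. Reversing the orientation of a torus was used for a different purpose, the construction of inequivalent symplectic forms, in \cite{MT,Sm}. The lattice argument at the end of our proof is modelled on those of Lisca and Golla \cite{Li,GL}.

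\subsection{The lifted monodromy}\label{lift}

We label the rays in $\R^2$ by their angle $x$, measured \textit{clockwise} and in full turns. A linear map of positive determinant acts on the circle $\R/\Z$ of rays. Let $\G$ be the group of all lifts to $\R$ of the elements of $\SL(2,\Z)$; it is the braid group on three strands. It contains the central elements $z^{1/2}\colon x\mapsto x+\frac12$ and $z\colon x\mapsto x+1$. The \textit{rotation number} of a lift $g$ is $\rot g=\lim g^n(x)/n$.

For $q\in\R$ let $\tau^q$ be the lift of $\left(\begin{smallmatrix}1&q\\0&1\end{smallmatrix}\right)$ that has fixed points. The conjugates of $\tau$ in $\G$ are called \textit{twists}. They are the lifts with fixed points of the maps
$$\tau_v(u)=u+\det(v,u)\,v,\qquad v\in\Z^2 \text{ primitive}.$$
We write $\deg\colon\G\to\Z$ for the homomorphism that sends every twist to $1$.

\begin{definition}
A lift $g$ is \textit{positive} if $g(x)\ge x$ for all $x$. An element of $\G$ is \textit{quasipositive} if it is a product of twists. The empty product is allowed.
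\end{definition}

Quasipositive elements are positive. We shall use the following standard facts about $g\in\G$.
\begin{itemize}
\item For $r\in\frac12\Z$, we have $\rot g=r$ if and only if $g(x)=x+r$ for some $x$. The rotation number is an integer if and only if the trace is at least $2$.
\item If $g$ is positive and $\rot g=0$, then $g=\tau_v^k$ with $k\ge0$.
\item Let $\tau_1,\tau_2$ be the twists along the standard basis vectors. Then $z^{1/2}=(\tau_1\tau_2)^3$. If $0<\rot g<1$ and $\rot g\neq\frac12$, then $g$ is conjugate to a positive power of $\tau_1\tau_2$ or of $\tau_1\tau_2\tau_1$.
\end{itemize}

Let $\gamma\colon[0,1]\to\R^2$ be a smooth simple closed curve, oriented counterclockwise, that consists of regular values with connected fibers. Transport a basis $(a,b)$ of $H_1(F^{-1}(\gamma(0)))$ along $\gamma$, and let $I_a,I_b$ be the corresponding actions. We order the basis so that the period matrix
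$$P(t)=\frac{\partial(I_a,I_b)}{\partial(F_1,F_2)}(\gamma(t))$$
has positive determinant. Then $P(1)=AP(0)$, where $A$ is the monodromy matrix.

\begin{definition}
The path $P(t)P(0)^{-1}$ moves every ray continuously and so determines a lift $\tA\in\G$ of $A$. We call it the \textit{lifted monodromy} along $\gamma$. It is defined up to conjugation.
\end{definition}

For example, near a fiber with one focus-focus point one of the actions is a smooth function without critical points \cite{Zu97}. Hence $\tA$ has a fixed point, and Theorem~\ref{known}(a) shows that it is a twist. Thus the quasipositive elements are the products of focus-focus monodromies. The same lift underlies the Gauss--Bonnet formula for almost toric fibrations; cf.\ \cite{LS}.

\subsection{Organization of the paper}

Section~\ref{fillings} contains the main result on symplectic fillings, Theorem~\ref{main}, and its converse. In Section~\ref{systems} we apply them to standard and fractional monodromy; statements (i)--(iii) are Theorems~\ref{standard}, \ref{realization} and \ref{fractional}. Section~\ref{examples} contains examples. Theorem~\ref{main} is proved in Section~\ref{proof}, and open questions are listed in Section~\ref{discussion}.

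\section{Fillings of Lagrangian torus bundles}\label{fillings}

\subsection{Lagrangian structures}

Let $Y\to\R/\Z$ be an orientable torus bundle with linear gluing map. Denote the base coordinate by $\varphi$, the angle coordinates on the fibers by $\theta_1,\theta_2\in\R/\Z$, and a fiber by $T$. A translation invariant $1$-form $\alpha=\alpha_1d\theta_1+\alpha_2d\theta_2$ along the fibers is the same as a curve
$$\alpha\colon\R\to\R^2,\qquad \alpha(\varphi+1)=A\alpha(\varphi),$$
where $A\in\SL(2,\Z)$ is the monodromy. We orient $T$ by $\eta=d\theta_2\wedge d\theta_1$ and $Y$ by $d\varphi\wedge\eta$. The positive direction of rotation for $\eta$ is then the clockwise one.

\begin{definition}
A \textit{Lagrangian structure} on $Y$ is a $2$-form $d\varphi\wedge\alpha$ with $\alpha$ nowhere zero. Let $\psi(\varphi)\in\R$ be a continuous choice of the angle of $\alpha(\varphi)$. The \textit{lifted monodromy} of the structure is the lift $g\in\G$ of $A$ such that
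\begin{equation}\label{angle}
\psi(\varphi+1)=g(\psi(\varphi))-1.
\end{equation}
\end{definition}

Two Lagrangian structures on $Y$ are homotopic if and only if they have the same lifted monodromy.

\begin{definition}
A \textit{filling} is a compact connected symplectic $4$-manifold $(N,\omega)$ with oriented boundary $Y$ such that $\omega|_Y$ is a Lagrangian structure. It is \textit{essential} if $[T]\neq0$ in $H_2(N;\R)$.
\end{definition}

By Poincar\'e duality, $N$ is essential if and only if $[d\varphi]$ does not extend to a class in $H^1(N;\R)$. By the neighborhood theorem for hypersurfaces, a collar of $Y$ is a Lagrangian torus bundle over an annulus, in which the actions trace the curve $\int\alpha\,d\varphi$.

The complex determinant bundle of $TN$ restricts on $Y$ to the oriented plane bundle $TY/\ker(\omega|_Y)$. It is trivialized by a translation invariant vertical vector field $w$ with $\alpha(w)>0$. We denote by
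$$\kappa\in H^2(N,Y;\Z)$$
the first Chern class relative to this trivialization. Up to homotopy, the trivialization is the one given by the oriented Lagrangian subbundle tangent to the fibers. Consequently, $\kappa=0$ if this subbundle extends, as an oriented Lagrangian subbundle, to the complement of finitely many points of $N$.

\subsection{The obstruction}

We write $\chi$ for the Euler characteristic and $b^+$ for the maximal dimension of a subspace of $H_2$ on which the intersection form is positive definite.

\begin{theorem}\label{main}
Let $N$ be an essential filling with lifted monodromy $g$. If $\rot g<1$, then $g$ is quasipositive, $b^+(N)=0$, and
$$\deg g=\chi(N)+\kappa^2\le\chi(N).$$
\end{theorem}
\begin{proof}
See Section~\ref{proof}.
\end{proof}

\subsection{Existence of fillings}

We shall use two results of Eliashberg \cite[Theorems 1.3 and 3.1]{El04}. Let $V$ be a closed connected oriented $3$-manifold with a closed $2$-form $\sigma$.
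\begin{enumerate}[(E1)]
\item If $\sigma$ is positive on a positive contact structure, then there is a compact symplectic manifold $(C,\omega_C)$ with $\partial C=-V$, $\omega_C|_V=\sigma$ and $H_1(C)=0$.
\item If $\sigma$ is non-degenerate on the fibers of a fibration $V\to S^1$, then there is a compact symplectic manifold $(C,\omega_C)$ with $\partial C=V$, $\omega_C|_V=\sigma$ and $H_1(C)=0$.
\end{enumerate}

Contact forms on $Y$ arise as follows. For a curve $I$ with $I(\varphi+1)=AI(\varphi)$, the form $\lambda=I_1d\theta_1+I_2d\theta_2$ satisfies
\begin{equation}\label{contact}
d\lambda=d\varphi\wedge I',\qquad \lambda\wedge d\lambda=\det(I,I')\,d\varphi\wedge\eta .
\end{equation}
Let $g$ be a lift of $A$, and suppose that $g(x)\neq x+1$ for some $x$. Choose $I$ so that its angle moves monotonically, with non-zero speed, from $x$ to $g(x)-1$ over one period. Then $I'$ is never parallel to $I$, so $d\lambda$ is a Lagrangian structure with lifted monodromy $g$. The contact form $\lambda$ is positive if $g(x)<x+1$ and negative if $g(x)>x+1$.

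\begin{lemma}\label{node}
Let $N$ be an essential filling with lifted monodromy $g$, and let $\tau_v$ be a twist. Then $N$ is contained in an essential filling $N'$ with lifted monodromy $g\tau_v$, with $\chi(N')=\chi(N)+1$, and with the same value of $\kappa^2$.
\end{lemma}
\begin{proof}
Let $N_1$ be a fibered neighborhood of a fiber with one focus-focus point. Choose action charts near a point of each of the two boundary curves in the bases of $N$ and $N_1$. Join these points by a thin immersed band in the action plane, and attach the trivial Lagrangian torus bundle over the band. The chart of $N_1$ can be changed by any element of $\SL(2,\Z)$, so we can make the focus-focus point contribute any given twist.

The new part of the base is planar, and lifted monodromy is multiplicative for loops in a planar base. The manifold $N'$ is the union of $N$ and $N_1$ along $T\times[0,1]$. The Mayer--Vietoris sequence shows that it is essential and gives $\chi(N')$. The Lagrangian subbundle extends over the new part away from one point, so $\kappa^2$ does not change.
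\end{proof}

\begin{theorem}\label{existence}
If $g\in\G$ is quasipositive or $\rot g\ge1$, then $g$ is the lifted monodromy of an essential filling.
\end{theorem}
\begin{proof}
The manifold $T^2\times D^2\subset T^*T^2$ is an essential filling with $g=1$. Lemma~\ref{node} now gives all quasipositive elements.

Let $\rot g\ge1$. If $g(x)>x+1$ for some $x$, then \eqref{contact} gives a positive contact form on $-Y$, and we apply (E1). Otherwise $z^{-1}g$ has a fixed point and moves no ray clockwise. Hence $g$ is conjugate to $z\tau^{-k}$ with $k\ge0$. This is the lifted monodromy of $\alpha=-k\varphi\,d\theta_1+d\theta_2$. The form $d\varphi\wedge\alpha$ is non-degenerate on the fibers of the map $\theta_1\colon Y\to S^1$, and we apply (E2). In both cases the filling has $H_1=0$ and is therefore essential.
\end{proof}

\section{Monodromy in integrable systems}\label{systems}

\subsection{Standard monodromy}

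Let $\gamma=\partial U$ be as in Subsection~\ref{lift}, and set
$$N=F^{-1}(U),\qquad E=F^{-1}(\gamma).$$
Near $E$ we have $\omega=dI_a\wedge d\theta_1+dI_b\wedge d\theta_2$, up to a form pulled back from the base. Thus $N$ is a filling, with $\alpha(t)=P(t)\gamma'(t)$. The tangent vector $\gamma'$ makes one counterclockwise turn. Hence the element $g$ in \eqref{angle} is exactly $\tA$.

\begin{lemma}\label{essential}
The curve $\gamma$ is essential in each of the following cases.
\begin{enumerate}[\upshape(a)]
\item $H^1(M;\R)=0$.
\item $M$ is diffeomorphic to the cotangent bundle of a closed surface, and $F_2\to+\infty$ at infinity.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\vartheta$ be the polar angle around an interior point of $U$. The closed form $F^*d\vartheta$ is defined on $M\setminus\operatorname{int}N$. Its class on $E$ is non-zero and is dual to a multiple of $T$. Suppose that $\gamma$ is not essential. Then this class extends over $N$, so $[F^*d\vartheta]$ extends to a non-zero class $\xi\in H^1(M;\R)$. This is impossible in case (a).

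In case (b), the form $F^*d\vartheta$ is exact on $\{F_2>h\}$ for large $h$. This set contains a circle bundle whose fundamental group maps onto that of $M$. Hence $\xi=0$, a contradiction.
\end{proof}

\begin{theorem}\label{standard}
Let $\gamma$ be essential, and let the singularities of $F$ over the interior of $U$ be arbitrary. Then $\tA$ is positive, and one of the following holds:
\begin{enumerate}[\upshape(1)]
\item $\rot\tA\ge1$;
\item $\rot\tA<1$, and $\tA$ is a product of $\deg\tA\le\chi(N)$ focus-focus monodromies.
\end{enumerate}
In case \textup{(2)}, if $F$ has finitely many critical points $p_1,\dots,p_n$ in $N$, then
\begin{equation}\label{index}
\deg\tA=\sum_{i=1}^n\ind_{p_i}X_{F_2}.
\end{equation}
\end{theorem}
\begin{proof}
The dichotomy is Theorem~\ref{main}, and in both cases $\tA$ is positive. If the critical set is finite, then $\ker dF$ is an oriented Lagrangian subbundle on its complement, so $\kappa=0$. The Hamiltonian vector field $X_{F_2}$ is tangent to $\partial N$ and vanishes only at critical points of $F$. By the Poincar\'e--Hopf theorem, the sum of its indices is $\chi(N)$.
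\end{proof}

There are no further restrictions on $\tA$.

\begin{theorem}\label{realization}
Every $g\in\G$ that is quasipositive or has $\rot g\ge1$ is the lifted monodromy of a smooth integrable system along an essential curve.
\end{theorem}
\begin{proof}
Take a filling $N$ from Theorem~\ref{existence} and enlarge it by an open collar to a manifold $M$. A neighborhood of $Y$ is a Lagrangian torus bundle over an annulus with coordinates $(s,\varphi)$, $-1<s<1$, where $Y=\{s=0\}$. Put $F=r(s)e^{2\pi i\varphi}$ there. Here $r$ is smooth, $r=0$ for $s\le-\frac12$, $r'>0$ for $s>-\frac12$, $r(0)=1$, and $r\to\infty$ as $s\to1$. Extend $F$ by zero. The components of $F$ commute, and the lifted monodromy along the unit circle is $g$.

It remains to make the components independent almost everywhere, which is done in a well-known way. Exhaust the interior of $\{F=0\}$, up to a set of measure zero, by disjoint Darboux balls $\{|\zeta|<\delta_i\}\subset\mathbb C^2$. On the $i$th ball replace $F$ by
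$$c_i\exp\big(-1/(\delta_i^2-|\zeta|^2)\big)\,(|\zeta_1|^2,|\zeta_2|^2).$$
If the constants $c_i>0$ are small and decrease fast enough, then the new map is smooth and sends the balls into the open unit disk.
\end{proof}

\subsection{Fractional monodromy}

We now allow $\gamma=\partial U$ to cross critical values.

\begin{definition}\label{admissible}
The curve $\gamma$ is \textit{admissible} if it contains a closed arc $\gamma_1\ne\gamma$, and disjoint closed arcs $\delta_1,\dots,\delta_r$ in the interior of $\gamma_1$, such that:
\begin{enumerate}[(i)]
\item the points of $\gamma$ outside the interiors of the $\delta_i$ are regular values with connected fibers;
\item near $F^{-1}(\gamma_1)$ there is an effective circle action without fixed points, generated by $J=j\circ F$ for a smooth function $j$;
\item $j$ is constant on each $\delta_i$, and the orbit space $F^{-1}(\delta_i)/S^1$ is an annulus.
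\end{enumerate}
\end{definition}

\begin{remark}
A non-degenerate curled torus, as in the $1{:}(-2)$ resonance, always has such a circle action in its neighborhood \cite{Zu96,BF}. The nearby critical values form a curve transverse to the levels of $j$, so (iii) can be achieved by a small isotopy of $\gamma$. Thus a curve that crosses one such fiber transversely, and otherwise meets only regular connected fibers, can be made admissible without any assumption of symmetry. Several crossings are allowed if they share a circle action.
\end{remark}

Let $b$ be the class of a principal orbit. By \cite[Theorem 2.5]{ME}, parallel transport along the Seifert manifold $F^{-1}(\delta_i)$ is an isomorphism between the rational first homology groups of its two boundary tori. It preserves $b$ and the intersection form, and it is realized by relative $2$-cycles. Composing these maps with the usual transport, we get the fractional monodromy $A\in\SL(2,\Q)$.

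The period matrix $P(t)$ of a transported rational basis is defined outside the arcs $\delta_i$. We extend it across them so that the determinant stays positive and the differential of the action of $b$ stays equal to $dj$. This extension is unique up to homotopy, so we again obtain a lift $\tA$. The notion of an essential curve and Lemma~\ref{essential} carry over without change.

\begin{theorem}\label{fractional}
If $\gamma$ is admissible and essential, then the lifted fractional monodromy $\tA$ is positive.
\end{theorem}

In particular, suppose that $F_1$ generates the circle action near all of $E$. Then $\tA=\tau^{e(E)}$, where $e(E)$ is the Euler number of \cite{ME}. The theorem gives $e(E)\ge0$ even if the action does not extend over $F^{-1}(U)$.

\begin{proof}
By Theorem~\ref{standard} we may assume $r\ge1$. We take the final point of $\gamma_1$ as base point, and a basis $(a,b)$ in which $b$ is the orbit class. We normalize the intersection form by $\langle a,b\rangle=1$.

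\textit{Step 1: removing the exceptional orbits.} Push $\gamma$ slightly outwards to an admissible curve $\gamma'$, with arcs $\delta_i'$ on nearby levels of $j$. When working near $\delta_i$, we choose the sign of $j$ so that it increases outwards.

Consider an orbit over $\delta_i'$ with isotropy group $\Z_n$. By the equivariant normal form, the circle action extends near this orbit to a Hamiltonian torus action with momentum map $(J,K)$. The image is locally the half-plane above a line with primitive direction $(n,p)$. Just below the level of $\delta_i'$, continue this line by a convex broken line with directions
$$(n,p)=(n_0,p_0),\ (n_1,p_1),\ \dots,\ (n_m,p_m),$$
where $n_k>0$, $n_m=1$ and $n_{k-1}p_k-n_kp_{k-1}=1$. Perform the symplectic cut along the broken line. This creates fixed points with weights $n_{k-1}{:}(-n_k)$, and the number $p_m$ can be taken as large as we wish. We do this at every exceptional orbit over the arcs $\delta'_i$, or at one principal orbit if there is none.

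Denote the resulting manifold, bounded by the level over $\gamma'$, by $N'=N\cup W$, and set $E'=\partial N'$. The new fixed points are critical points of $J$ of index $2$. Hence $N'$ is obtained from $N$ by attaching $2$-handles, and $[T]$ remains non-zero in $N'$. Over $\delta_i'$ the action is now free, and the orbit space is an annulus. A fibration of this annulus by circles, extended to the nearby levels of $J$, continues the fibration by Lagrangian tori. So $N'$ is an essential filling.

By \cite[Theorems 2.5 and 2.8]{ME}, each new fixed point changes the transport by a twist along $b$ of size $1/(n_{k-1}n_k)$, with the sign of a focus-focus point. The lifted monodromy of $N'$ is therefore
$$g'=\tA\,\tau^q,$$
where $q>0$ can be made arbitrarily large. Let $\Phi$ and $\Phi'$ be the transport maps of $E$ and $E'$ on $H_1(T;\Q)$. Then $\Phi'c=\Phi c+q\langle\Phi c,b\rangle b$.

\textit{Step 2: linear algebra.} Suppose that $\tA(x)<x$ for some $x$. Since $\tau^q$ moves every ray by less than $\frac12$, we have $\rot g'\le\frac12$. By Theorem~\ref{main}, $g'$ is positive and $b^+(N')=0$. We claim that for large $q$ there is a class $c\in H_1(T;\Q)$ such that
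\begin{equation}\label{ell}
\Phi c=c+b\quad\text{and}\quad 1+q\ell<0,\qquad\text{where }\ell=\langle c,b\rangle .
\end{equation}
Let $x_0$ be a fixed point of $\tau$. Then $\tA(x_0)=g'(x_0)\ge x_0$.

If $\tA(x_0)=x_0$, then the corresponding eigenvalue of $A$ is also an eigenvalue of the integer matrix $A'$ of $g'$, so it equals $1$. Hence $\tA=\tau^e$ with $e<0$, and $c=a/e$ satisfies \eqref{ell} for $q>-e$.

If $\tA(x_0)>x_0$, then $\tA$ moves rays in both directions. Hence $\tr A>2$, and $x_0$ is not an eigendirection of $A$. It follows that $\tr A'$ is a non-constant affine function of $q$. It is at most $2$, because $g'$ is positive with $\rot g'\le\frac12$. So $\tr A'<2$ for large $q$. Let $c=(\Phi-1)^{-1}b$. Since $\Phi'-\Phi$ has rank one,
$$2-\tr A'=\det(\Phi'-1)=(1+q\ell)\det(\Phi-1)=(1+q\ell)(2-\tr A).$$
This proves \eqref{ell}.

\textit{Step 3: a class of positive square.} The class $c'=c/(1+q\ell)$ satisfies $\Phi'c'=c'+b$. Put $\ell'=\langle c',b\rangle=\ell/(1+q\ell)$. The transports of $c$ and $c'$ around the loop are rational $2$-chains in $E$ and $E'$ with boundary $b$. Together with the annulus $b\times[0,1]\subset W$ over the base point, they form a rational $2$-cycle $\Sigma$ in $W$.

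Push the annulus off itself into nearby fibers. Up to a common sign, its boundary circles then meet the two chains in $\ell$ and $\ell'$ points. Hence $\Sigma^2=\pm(\ell'-\ell)$, where the sign depends only on orientation conventions. To find it, consider the cobordism from a neighborhood of one focus-focus point to a neighborhood of two with the same vanishing cycle. There $\ell=1$ and $\ell'=\frac12$, while $\Sigma^2\le0$ by Theorem~\ref{main}. So the sign is $+$. In our situation we obtain
$$\Sigma^2=\ell'-\ell=\frac{-q\ell^2}{1+q\ell}>0,$$
which contradicts $b^+(N')=0$.
\end{proof}

\section{Examples}\label{examples}

Throughout this section $\gamma$ is an essential curve of regular values with connected fibers.

\subsection{Systems with a Poincar\'e section}

In the transported angle coordinates, the frequency vector of $X_{F_2}$ is the second column of $(P(t)^{T})^{-1}$. This matrix is a positive multiple of the conjugate of $P(t)$ by a quarter turn. Hence the total angle through which the frequency vector turns along $\gamma$ equals $\tA(x)-x$ for a certain $x$. By Theorem~\ref{standard}, the net rotation of the frequency vector is never counterclockwise.

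Suppose that one of the two frequencies does not vanish along $\gamma$. In other words, the flow has a Poincar\'e section on each torus, varying continuously with $t$. Then the frequency vector stays in a half-plane, so $\rot\tA\le\frac12$. The monodromy is therefore a product of at most $\chi(N)$ focus-focus monodromies.

\subsection{Matrices that need a full turn}

A matrix has exactly one lift with rotation number in $[0,1)$. It occurs without a full turn if and only if this lift is quasipositive. Thus the matrices
$$\begin{pmatrix}1&-k\\0&1\end{pmatrix}\ (k\ge1),\qquad -\begin{pmatrix}1&-k\\0&1\end{pmatrix}\ (k\ge5),$$
and all matrices of trace greater than $2$, occur only with $\rot\tA\ge1$.

For the first and the last family the relevant lift is not positive. For the second family it is $z^{1/2}\tau^{-k}$, which is positive and has degree $6-k$. For $k\ge5$ this element is not quasipositive, since it is neither the identity nor a twist. So Theorem~\ref{standard} says more than that the monodromy has a sign.

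\subsection{Degenerate equilibria}

Let $F$ have a single critical point $p$ over $U$, and let $\mu$ be the index of $X_{F_2}$ at $p$. No assumption is made on the Taylor series of $F$ at $p$. Formula \eqref{index} gives the following extension of the geometric monodromy theorem.

If $\mu\ne0$, then $\tA\neq1$. If $\mu<0$, then there must be a full turn. If there is no full turn, then $\tA$ is a product of exactly $\mu$ twists. Thus for $\mu=1$ the monodromy is that of a focus-focus point. For $\mu=2$ its trace is $2-m^2$ for some integer $m$. The case $m=1$ occurs for the singularity $F_1+iF_2=\zeta_1^2+\zeta_2^3$ with $\omega=\operatorname{Re}(d\zeta_1\wedge d\zeta_2)$, that is, for the cuspidal fiber of an elliptic surface.

\section{Proof of Theorem~\ref{main}}\label{proof}

Let $(N,\omega)$ be an essential filling, with $\omega|_Y=\sigma_0=d\varphi\wedge\alpha^0$ and lifted monodromy $g$. The theorem follows from Lemmas~\ref{positive}, \ref{betti}, \ref{quasi} and \ref{count}. We first prepare the manifolds that will be glued to $N$.

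\begin{lemma}\label{cap}
Let $h$ be a lift of $A$ such that $h(x)<x+1$ for some $x$. There is a compact symplectic manifold $(C,\omega_C)$ with $\partial C=-Y$, $H_1(C)=0$ and $b^+(C)\ge1$, such that $\sigma_1=\omega_C|_Y$ is a Lagrangian structure with lifted monodromy $h$ and is cohomologous to $\sigma_0$.
\end{lemma}
\begin{proof}
Let $\lambda$ be the positive contact form given by \eqref{contact}, and let $(C,\omega')$ be given by (E1) for $\sigma=d\lambda$. The pair $(\omega',\lambda)$ defines a class in $H^2(C,\partial C;\R)$ with square
$$\int_C\omega'\wedge\omega'+\int_Y\lambda\wedge d\lambda>0.$$
Hence $b^+(C)\ge1$. Since $H^3(C,\partial C)\cong H_1(C)=0$, every closed $2$-form on $Y$ extends to a closed form on $C$. Let $\beta$ be such an extension of $\sigma_0$, and take $\omega_C=\rho\,\omega'+\beta$ for a large constant $\rho$.
\end{proof}

The structures $\sigma_0$ and $\sigma_1$ need not be homotopic. Nevertheless, $N$ and $C$ can be glued symplectically, and in two ways.

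\begin{lemma}\label{two}
Let $C$ be as in Lemma~\ref{cap}, with $h=z^dg$. The closed manifold $X=N\cup([0,1]\times Y)\cup C$ has $b^+(X)>1$. It carries symplectic forms $\Omega_+$ and $\Omega_-$, inducing the same orientation, such that for some $\varepsilon>0$
$$\int_T\Omega_\pm=\pm\varepsilon,\qquad c_1(\Omega_+)-c_1(\Omega_-)=2d\,\PD[T].$$
\end{lemma}
\begin{proof}
Since $N$ is essential, some class in $H^2(N;\R)$ takes the value $1$ on $T$. By the Wang sequence, its restriction to $Y$ is represented by a closed form $\eta_Y$ that equals $\eta$ on each fiber. Extend $\eta_Y$ to closed forms $\eta_N$ on $N$ and $\eta_C$ on $C$. Fix $\varepsilon>0$ so small that $\omega+t\eta_N$ and $\omega_C+t\eta_C$ are symplectic for $|t|\le\varepsilon$. On $N$ and $C$ we define $\Omega_\pm$ by taking $t=\pm\varepsilon$.

Write $\sigma_1=d\varphi\wedge\alpha^1$ and $\sigma_s=(1-s)\sigma_0+s\sigma_1$, and choose a $1$-form $\mu$ on $Y$ with $d\mu=\sigma_1-\sigma_0$. On $[0,1]\times Y$ put
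$$\Omega_\pm=\sigma_s+ds\wedge\mu\pm(\varepsilon\eta_Y+\Lambda\,ds\wedge d\varphi).$$
These forms are closed. Since $d\varphi\wedge\sigma_s=0$, we have
$$\tfrac12\,\Omega_\pm^2=ds\wedge\big(\mu\wedge(\sigma_s\pm\varepsilon\eta_Y)+\Lambda\varepsilon\,d\varphi\wedge\eta\big).$$
For a large constant $\Lambda$ this is positive for both signs. The restrictions to $\{0\}\times Y$ and $\{1\}\times Y$ agree with those coming from $N$ and $C$. By the neighborhood theorem for hypersurfaces, the three pieces glue to symplectic forms $\Omega_\pm$ on $X$.

We compute the Chern classes piece by piece. Let $w_i$, $i=0,1$, be translation invariant vertical vector fields with $\alpha^i(w_i)=1$. If $\varepsilon$ is small, then $w_i$ is nowhere in the kernel of $\sigma_i+t\eta_Y$ for $|t|\le\varepsilon$. So $w_i$ trivializes the determinant bundle along $\{i\}\times Y$ for all these $t$. The relative Chern classes of $N$ and $C$ are therefore the same for $\Omega_+$ and $\Omega_-$.

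On each slice $\{s\}\times Y$, the kernel of $\sigma_s\pm\varepsilon\eta_Y$ is transverse to the fibers. Hence on $[0,1]\times Y$ the determinant bundle of $\Omega_\pm$ is the vertical tangent bundle, oriented by $\pm\eta$. This bundle and the sections $w_i$ are pulled back from the annulus $[0,1]\times\R/\Z$. For the orientation $\eta$, the relative Euler number over the annulus is the clockwise winding number of $w_1$ with respect to $w_0$. It equals that of $\alpha^1$ with respect to $\alpha^0$, which is $d$ by \eqref{angle}. So the middle piece contributes $\pm d\,\PD[T]$ to $c_1(\Omega_\pm)$.

Finally, $[T]$ is a non-zero class of square zero in $H_2(X;\R)$, and it is orthogonal to a class of positive square supported in $C$. This is impossible if $b^+(X)=1$.
\end{proof}

We recall the theorems of Taubes \cite{Ta94,Ta95}. Let $(X,\Omega)$ be a closed symplectic $4$-manifold with $b^+>1$. Then the canonical spin$^c$ structure $\mathfrak s_\Omega$, which has $c_1(\mathfrak s_\Omega)=c_1(\Omega)$, satisfies $\SW(\mathfrak s_\Omega)=\pm1$. Moreover,
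\begin{equation}\label{taubes}
\SW(\mathfrak s)\ne0\quad\Longrightarrow\quad c_1(\mathfrak s)\cdot[\Omega]\ge c_1(\Omega)\cdot[\Omega].
\end{equation}

\begin{lemma}\label{positive}
The element $g$ is positive.
\end{lemma}
\begin{proof}
Suppose that $g(x)<x$ for some $x$. Then $h=zg$ satisfies the assumption of Lemma~\ref{cap}, and we apply Lemma~\ref{two} with $d=1$. Since $\SW(\mathfrak s_{\Omega_-})\neq0$, inequality \eqref{taubes} for $\Omega_+$ gives
$$0\le\big(c_1(\Omega_-)-c_1(\Omega_+)\big)\cdot[\Omega_+]=-2\varepsilon,$$
a contradiction.
\end{proof}

Next we use the gluing with $d=0$. We need the following consequence of the pairing formula of Kronheimer and Mrowka \cite[Sections 3.5, 3.6 and 27]{KM}. Let a closed manifold $X$ be split along a connected $3$-manifold $Y$ into two pieces, each with $b^+\ge1$. If the reduced monopole Floer homology of $Y$ vanishes over $\Q$, then for every spin$^c$ structure $\mathfrak s$
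\begin{equation}\label{sum}
\sum_{y\in\delta H^1(Y;\Z)}\SW(\mathfrak s+y)=0,
\end{equation}
where $\delta$ is the Mayer--Vietoris homomorphism. The vanishing that we need is contained in Baldwin's computations \cite{Ba}; we indicate the deduction.

\begin{lemma}\label{floer}
If $\tr A<2$, then the reduced monopole Floer homology of $Y$ vanishes over $\Q$.
\end{lemma}
\begin{proof}
By \cite{KLT} it suffices to prove this for Heegaard Floer homology. By \cite[Theorem 4.1]{Ba}, the monodromy of $Y$ has two lifts to the mapping class group of the one-holed torus that differ by the boundary twist and whose open books are both $L$-spaces. Each of them has first homology of order $2-\tr A$. Together with $Y$, which is the $0$-surgery on the binding, they form a surgery triad. The exact triangle \cite{OS} gives
$$\dim\widehat{HF}(Y;\Q)\le2(2-\tr A).$$
The manifold $Y$ has $b_1=1$ and $2-\tr A$ torsion spin$^c$ structures. In each of them $HF^\infty$ has rank $2$ over $\Q[U,U^{-1}]$ \cite{OS}. So each contributes at least $2$ to the left-hand side, with equality only if its reduced group vanishes. The inequality forces equality for all of them and leaves no room for a contribution from the other spin$^c$ structures.
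\end{proof}

\begin{lemma}\label{betti}
If $0<\rot g<1$, then $b^+(N)=0$ and $b_1(N)=0$.
\end{lemma}
\begin{proof}
Here $\tr A<2$, so $H^1(Y;\Z)$ is generated by $[d\varphi]$. We have $g(x)<x+1$, so Lemma~\ref{two} applies with $d=0$, and $c_1(\Omega_+)=c_1(\Omega_-)$. Consider the spin$^c$ structures
$$\mathfrak s_k=\mathfrak s_{\Omega_+}+k\,\PD[T],\qquad k\in\Z.$$
If $\SW(\mathfrak s_k)\ne0$, then \eqref{taubes} gives $k\ge0$ for $\Omega_+$ and $k\le0$ for $\Omega_-$. Hence $\sum_k\SW(\mathfrak s_k)=\pm1$. Since $b^+(C)\ge1$, Lemma~\ref{floer} and \eqref{sum} imply that $b^+(N)=0$.

As $N$ is essential, the restriction map $H^1(N;\Z)\to H^1(Y;\Z)$ is zero. If $b_1(N)>0$, then $N$ therefore has a connected double cover whose boundary consists of two copies of $Y$. Pull back $\omega$ and $\eta_N$, and attach a copy of $C$ to each boundary component as in Lemma~\ref{two}. We again obtain two forms $\Omega_\pm$ with equal Chern classes. Now both sides of a copy of $Y$ contain a copy of $C$, so both have $b^+\ge1$. The same computation of the sum contradicts \eqref{sum}.
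\end{proof}

\begin{lemma}\label{quasi}
If $\rot g<1$, then $g$ is quasipositive.
\end{lemma}
\begin{proof}
By Lemma~\ref{positive} and the facts listed in Subsection~\ref{lift}, we may assume that $\rot g=\frac12$. If $g(x)\ge x+\frac12$ for all $x$, then $g=z^{1/2}\tau_v^k$ with $k\ge0$, which is quasipositive. So we assume that $g(x)<x+\frac12$ for some $x$.

\textit{Step 1: cycles of spheres.} Let $(s_j)$ be a cyclic sequence of $m\ge3$ integers. The relations
$$f_{j-1}+f_{j+1}=-s_jf_j,\qquad \det(f_j,f_{j+1})=1$$
define a sequence of vectors $f_j\in\Z^2$, $j\in\Z$, that turns counterclockwise. Up to conjugation, this determines an element $g(s)\in\G$: its matrix sends $f_j$ to $f_{j+m}$, and $z^{-1}g(s)$ sends the angle of $f_j$ to the angle of $f_{j+m}$. We note three properties.
\begin{enumerate}[(a)]
\item $g(1,1,1)=1$, since the $f_j$ are then the sides of a triangle.
\item The \textit{blow-up} $(s_j,s_{j+1})\mapsto(s_j-1,-1,s_{j+1}-1)$ inserts the vector $f_j+f_{j+1}$ and does not change $g(s)$.
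\item Lowering $s_j$ by one replaces $f_{j+1}$ by $f_{j+1}+f_j=\tau_{f_j}(f_{j+1})$, and so multiplies $g(s)$ by a twist.
\end{enumerate}
Take a polygonal line with consecutive edge vectors $f_j$, and a thin strip on its left side. Divide the strip by the affine map that shifts the edges by $m$. In the Lagrangian torus bundle over the quotient, collapse circles over the edges as in toric geometry \cite{Sy}. The result is a symplectic neighborhood $R$ of a cycle of symplectic spheres with self-intersection numbers $s_j$. Its boundary, with the orientation reversed, has a Lagrangian structure with lifted monodromy $g(s)$.

\textit{Step 2: choice of the cycle.} Put $B=-A$. Its lift $z^{-1/2}g$ has fixed points and moves some primitive vector $d_0$ counterclockwise. Choose vectors $d_0,d_1,\dots,d_l=Bd_0$, with $l\ge3$, that subdivide the sector from $d_0$ to $Bd_0$ and satisfy $\det(d_j,d_{j+1})=1$. Extend the sequence by $d_{j+l}=Bd_j$, and define $c_j$ by $d_{j-1}+d_{j+1}=c_jd_j$. The vectors
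$$d_1,\ \dots,\ d_l,\ \ d_{l+1}-d_l,\ \ -d_{l+1}=Ad_1,\ \dots$$
form a sequence as in Step 1. It shows that $g=g(s)$ for
\begin{equation}\label{cycle}
s=(1,\ 1-c_1,\ -c_2,\ \dots,\ -c_{l-1},\ 1-c_l).
\end{equation}
Let $D_0,D_1,\dots,D_l$ be the corresponding spheres in $R$.

We claim that $b^+(R)=1$. We have $D_0^2=1$, and the intersection form on the orthogonal complement of $D_0$ is $-Q$, where
$$Q(y)=\sum_{j=1}^lc_jy_j^2-2\sum_{j=1}^{l-1}y_jy_{j+1}+2y_1y_l .$$
All the $d_j$ lie between two consecutive fixed rays, hence in an open half-plane. So a suitable linear function takes positive values $r_j$ on them, and $r_{j-1}+r_{j+1}=c_jr_j$. For every finitely supported sequence $(y_j)_{j\in\Z}$ we get
$$\sum_j\big(c_jy_j^2-2y_jy_{j+1}\big)=\sum_jr_jr_{j+1}\Big(\frac{y_j}{r_j}-\frac{y_{j+1}}{r_{j+1}}\Big)^2\ge0 .$$
Applying this to long truncations of a sequence with $y_{j+l}=-y_j$ gives $Q\ge0$, as claimed.

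\textit{Step 3: a diagonal lattice.} The Lagrangian structures induced by $N$ and $R$ are homotopic. Hence the closed manifold $Z=N\cup R$ has an almost complex structure that is compatible with the symplectic forms away from a collar of $Y$. Let $k=-c_1(Z)$. Each sphere satisfies the adjunction formula $k\cdot D_j+D_j^2=-2$.

The group $H_2(Y;\R)$ is spanned by $T$, which bounds in $R$. Hence $b^+(Z)=b^+(N)+b^+(R)=1$ by Lemma~\ref{betti}. The map $H_1(Y;\R)\to H_1(R;\R)$ is onto and $b_1(N)=0$, so $b_1(Z)=0$. The sphere $D_0$ splits off a summand $\mathbb{CP}^2$, and the other summand is negative definite. By Donaldson's theorem \cite{Do}, $H_2(Z)$ modulo torsion has an orthogonal basis $L=[D_0],e_1,\dots,e_n$ with $e_i^2=-1$.

The class $k$ is characteristic, $k\cdot L=-3$, and $k^2=2\chi(Z)+3\operatorname{sign}(Z)=9-n$. After changing the signs of some $e_i$, this forces $k=-3L+\sum e_i$. For a class $S=mL-\sum u^ie_i$, the adjunction formula $k\cdot S+S^2=-2$ then reads
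\begin{equation}\label{adj}
\sum_iu^i(u^i-1)=(m-1)(m-2).
\end{equation}
Let $u_j\in\Z^n$ be the vector of coefficients $u^i$ of $D_j$, $1\le j\le l$. Here $m=1$ for $j=1,l$, and $m=0$ otherwise. With the Euclidean inner product, these vectors have the following properties.
\begin{enumerate}[(A)]
\item $|u_j|^2=c_j$, $u_j\cdot u_{j+1}=-1$ and $u_1\cdot u_l=1$. All other products vanish.
\item All partial sums $u_1+\dots+u_j$ have entries in $\{0,1\}$.
\item The vectors $u_1$ and $u_l$ have no negative entry. Each of the others has exactly one.
\end{enumerate}
Property (A) records the intersection numbers. Each chain $D_1+\dots+D_j$ satisfies the adjunction formula and has $m=1$ or $m=2$, so \eqref{adj} gives (B). By (B), all entries of the $u_j$ lie in $\{0,\pm1\}$. Now \eqref{adj} for the individual spheres gives (C).

\textit{Step 4: blowing down.} We show by induction on $l$ that if vectors with properties (A)--(C) exist, then the sequence \eqref{cycle} defines a quasipositive element. For $l=2$ the off-diagonal conditions in (A) are to be read as $u_1\cdot u_2=0$.

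By (B), a coordinate in which no vector is negative is non-zero for at most one vector. Delete all such coordinates. This preserves (A)--(C), with smaller numbers $c_j$, and by (c) it suffices to treat the new sequence. By (C), at most $l-2$ coordinates remain. If $l=2$, then the sequence is $(1,1,1)$, and we are done by (a).

Let $l\ge3$. Then $c_1\ge1$, since $u_1\cdot u_2\ne0$. Suppose that $c_j\ge2$ for all $1<j<l$. Then
$$\Big|\sum_{j=1}^{l-1}y_ju_j\Big|^2\ge\sum_{j=1}^{l-2}(y_j-y_{j+1})^2+y_{l-1}^2 ,$$
so $u_1,\dots,u_{l-1}$ are linearly independent. This is impossible in a space of dimension at most $l-2$. Hence, for some $1<j<l$, the vector $u_j$ has a single non-zero entry, equal to $-1$. By (A), the corresponding coordinate equals $1$ for $u_{j-1}$ and $u_{j+1}$, and vanishes for the remaining vectors. Delete $u_j$ and this coordinate. Properties (A)--(C) persist, and the old sequence is a blow-up of the new one. Property (b) completes the induction.
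\end{proof}

\begin{lemma}\label{count}
If $\rot g<1$, then $b^+(N)=0$ and $\deg g=\chi(N)+\kappa^2\le\chi(N)$.
\end{lemma}
\begin{proof}
Suppose first that $\rot g>0$. By Lemma~\ref{betti}, $b^+(N)=b_1(N)=0$, and then also $b_3(N)=0$. The kernel of the intersection form is the image of $H_2(Y;\R)$, which is the line spanned by $T$. Hence $\operatorname{sign}(N)=2-\chi(N)$, and
\begin{equation}\label{defect}
\kappa^2-2\chi(N)-3\operatorname{sign}(N)=\kappa^2+\chi(N)-6 .
\end{equation}
The left-hand side is the same for all fillings with lifted monodromy $g$. To see this, close them up with one and the same almost complex manifold, and use the identity $c_1^2=2\chi+3\operatorname{sign}$ together with the additivity of the signature.

By Lemmas~\ref{quasi} and \ref{node}, there is an essential filling with lifted monodromy $g$, with $\chi=\deg g$ and with $\kappa^2=0$. Equation \eqref{defect} holds for this filling too. Comparing the two gives $\deg g=\chi(N)+\kappa^2$. Since $b^+(N)=0$, we have $\kappa^2\le0$.

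If $\rot g\le0$, then $g=\tau_v^k$ with $k\ge0$ by Lemma~\ref{positive}. Choose $v'$ with $\det(v,v')=1$. By Lemma~\ref{node}, $N$ is contained in an essential filling $N'$ with lifted monodromy $\tau_v^{k+1}\tau_{v'}$. This element is positive, moves every ray by less than a full turn, and has trace $1-k<2$. So its rotation number lies in $(0,1)$, and the first case applies to $N'$. Passing from $N$ to $N'$ increases both $\deg g$ and $\chi$ by $2$ and preserves $\kappa^2$, and $b^+(N)\le b^+(N')=0$.
\end{proof}

\section{Discussion}\label{discussion}

In \cite{EM,ME} the monodromy is computed from the fixed points of a circle action, and its sign is the sign of their contributions. The results above show that the sign does not depend on the symmetry. It is imposed by the symplectic form on $F^{-1}(U)$, and it persists for arbitrary singularities. Below one full turn, the focus-focus points already produce every monodromy that any singularity can produce. From one full turn on, there is no restriction.

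Three questions remain open. First, we do not know whether Theorem~\ref{standard} holds for curves that are not essential. By Lemma~\ref{essential} this concerns only phase spaces with $H^1(M;\R)\ne0$. Our method does not reach this case, because the Liouville tori cannot then be made symplectic.

Second, Theorem~\ref{fractional} does not cover curves whose singular crossings have different local circle actions. Removing the exceptional orbits may then add a full turn, after which Theorem~\ref{main} gives no information. Nor does it cover all the curves with disconnected fibers that are allowed in \cite{ME}.

Third, Theorem~\ref{main} determines the monodromy and some homological invariants of $N$, but not its diffeomorphism type. It is natural to ask whether, in the absence of a full turn, $N$ is always a blow-up of a manifold that has a Lagrangian fibration with only focus-focus singularities. The number $-\kappa^2$ would then count the blow-ups.

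\begin{thebibliography}{99}

\bibitem{Ba} J.~A. Baldwin, \emph{Heegaard Floer homology and genus one, one-boundary component open books}, J. Topol. \textbf{1} (2008), 963--992; arXiv:0804.3624.

\bibitem{BF} A.~V. Bolsinov and A.~T. Fomenko, \emph{Integrable Hamiltonian systems: Geometry, topology, classification}, CRC Press, 2004.

\bibitem{CV} R.~Cushman and S.~V\~u Ng\d{o}c, \emph{Sign of the monodromy for Liouville integrable systems}, Ann. Henri Poincar\'e \textbf{3} (2002), 883--894.

\bibitem{CZ} R.~Cushman and B.~Zhilinski\'{i}, \emph{Monodromy of a two degrees of freedom Liouville integrable system with many focus-focus singular points}, J. Phys. A \textbf{35} (2002), L415--L419.

\bibitem{DG} F.~Ding and H.~Geiges, \emph{Symplectic fillability of tight contact structures on torus bundles}, Algebr. Geom. Topol. \textbf{1} (2001), 153--172.

\bibitem{DL} F.~Ding and Y.~Li, \emph{Strong symplectic fillability of contact torus bundles}, Geom. Dedicata \textbf{195} (2018), 403--415; arXiv:1608.00649.

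\bibitem{Do} S.~K. Donaldson, \emph{The orientation of Yang--Mills moduli spaces and $4$-manifold topology}, J. Differential Geom. \textbf{26} (1987), 397--428.

\bibitem{Du} J.~J. Duistermaat, \emph{On global action-angle coordinates}, Comm. Pure Appl. Math. \textbf{33} (1980), 687--706.

\bibitem{EB} K.~Efstathiou and H.~W. Broer, \emph{Uncovering fractional monodromy}, Comm. Math. Phys. \textbf{324} (2013), 549--588.

\bibitem{EM} K.~Efstathiou and N.~Martynchuk, \emph{Monodromy of Hamiltonian systems with complexity-1 torus actions}, J. Geom. Phys. \textbf{115} (2017), 104--115.

\bibitem{El96} Y.~Eliashberg, \emph{Unique holomorphically fillable contact structure on the $3$-torus}, Internat. Math. Res. Notices (1996), 77--82.

\bibitem{El04} Y.~Eliashberg, \emph{A few remarks about symplectic filling}, Geom. Topol. \textbf{8} (2004), 277--293.

\bibitem{Gay} D.~T. Gay, \emph{Four-dimensional symplectic cobordisms containing three-handles}, Geom. Topol. \textbf{10} (2006), 1749--1759.

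\bibitem{GL} M.~Golla and P.~Lisca, \emph{On Stein fillings of contact torus bundles}, Bull. Lond. Math. Soc. \textbf{48} (2016), 19--37; arXiv:1412.0828.

\bibitem{Go} R.~E. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. \textbf{142} (1995), 527--595.

\bibitem{KM} P.~Kronheimer and T.~Mrowka, \emph{Monopoles and three-manifolds}, Cambridge University Press, 2007.

\bibitem{KLT} \c{C}.~Kutluhan, Y.-J. Lee, and C.~H. Taubes, \emph{HF${}={}$HM, I--V}, Geom. Topol. \textbf{24} (2020).

\bibitem{LU} L.~M. Lerman and Ya.~L. Umanski\u{\i}, \emph{Classification of four-dimensional integrable Hamiltonian systems and Poisson actions of $\R^2$ in extended neighborhoods of simple singular points. I}, Russian Acad. Sci. Sb. Math. \textbf{77} (1994), 511--542.

\bibitem{LS} N.~C. Leung and M.~Symington, \emph{Almost toric symplectic four-manifolds}, J. Symplectic Geom. \textbf{8} (2010), 143--187.

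\bibitem{Li} P.~Lisca, \emph{On symplectic fillings of lens spaces}, Trans. Amer. Math. Soc. \textbf{360} (2008), 765--799.

\bibitem{MBE} N.~Martynchuk, H.~W. Broer, and K.~Efstathiou, \emph{Hamiltonian monodromy and Morse theory}, Comm. Math. Phys. \textbf{375} (2020), 1373--1392.

\bibitem{ME} N.~Martynchuk and K.~Efstathiou, \emph{Parallel transport along Seifert manifolds and fractional monodromy}, Comm. Math. Phys. \textbf{356} (2017), 427--449; arXiv:1609.07003.

\bibitem{Mat} V.~S. Matveev, \emph{Integrable Hamiltonian system with two degrees of freedom. The topological structure of saturated neighbourhoods of points of focus-focus and saddle-saddle type}, Sb. Math. \textbf{187} (1996), 495--524.

\bibitem{MT} C.~T. McMullen and C.~H. Taubes, \emph{$4$-manifolds with inequivalent symplectic forms and $3$-manifolds with inequivalent fibrations}, Math. Res. Lett. \textbf{6} (1999), 681--696.

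\bibitem{NSZ} N.~N. Nekhoroshev, D.~A. Sadovski\'{i}, and B.~I. Zhilinski\'{i}, \emph{Fractional Hamiltonian monodromy}, Ann. Henri Poincar\'e \textbf{7} (2006), 1099--1211.

\bibitem{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. \textbf{159} (2004), 1159--1245.

\bibitem{Sm} I.~Smith, \emph{On moduli spaces of symplectic forms}, Math. Res. Lett. \textbf{7} (2000), 779--788.

\bibitem{Sy} M.~Symington, \emph{Four dimensions from two in symplectic topology}, Proc. Sympos. Pure Math. \textbf{71} (2003), 153--208.

\bibitem{Ta94} C.~H. Taubes, \emph{The Seiberg--Witten invariants and symplectic forms}, Math. Res. Lett. \textbf{1} (1994), 809--822.

\bibitem{Ta95} C.~H. Taubes, \emph{More constraints on symplectic forms from Seiberg--Witten invariants}, Math. Res. Lett. \textbf{2} (1995), 9--13.

\bibitem{Zu96} N.~T. Zung, \emph{Symplectic topology of integrable Hamiltonian systems, I: Arnold--Liouville with singularities}, Compositio Math. \textbf{101} (1996), 179--215.

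\bibitem{Zu97} N.~T. Zung, \emph{A note on focus-focus singularities}, Differential Geom. Appl. \textbf{7} (1997), 123--130.

\end{thebibliography}

\end{document}
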